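\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{Not}[teo]{Notations}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mat}{\mathcal M_n(\C)}
\newcommand{\IM}{\mathbb I_m}
\newcommand{\In}{\mathbb I_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bd}{\mathbf d}
\newcommand{\la}{\lambda}
\newcommand{\Bw}{\cB_{m,n}(\bd,w)}
\newcommand{\Bone}{\cB^1_{m,n}(\bd)}
\newcommand{\Bbar}{\overline{\cB}{}^{\,1}_{m,n}(\bd)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FFP}{FFP}

\title{\bf A short proof of the structure theorem for\\ minimizers of the fusion frame potential%
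\footnote{Keywords: fusion frames, frame potential, local minimizers, majorization.}
\footnote{Mathematics subject classification: 42C15, 15A42.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massey, Ruiz and Stojanoff proved that the minimizers of the fusion frame potential, for prescribed dimensions and weights, are orthogonal sums of tight fusion frames and have a common spectrum. They also showed that minimizers which are local with respect to the frame operator are global. Their proof depends on the Horn--Klyachko description of the spectra of sums of hermitian matrices. We give a short, self-contained proof, based on a second derivative and on the density of the image of a polynomial map. It works without change for minimizers which are local with respect to the subspaces, as those authors conjectured, and it extends in a few lines to variable weights.
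\end{abstract}

\tableofcontents

\section{Introduction}

A fusion frame for $\C^n$, in the sense of Casazza and Kutyniok \cite{CK}, consists of subspaces $W_i$ and weights $w_i>0$ for which the operator $S=\sum_i w_i^2P_{W_i}$ is invertible. The most convenient ones are the tight ones, for which $S$ is scalar, but many choices of dimensions and weights admit none. One then looks for the minimizers of $\tr S^2$, the fusion frame version \cite{CF,MRS} of the potential of Benedetto and Fickus \cite{BF}.

These minimizers are described by the main result of Massey, Ruiz and Stojanoff \cite[Theorems 4.2.5 and 4.3.2]{MRS}, which has two parts. First, a local minimizer is a fusion frame, and it splits into tight fusion frames for the eigenspaces of $S$. Second, all global minimizers have the same spectrum, and a minimizer which is local for the distance $d_S$ between frame operators is global. The first part is obtained there from local cross sections of the frame operator map. The second part is the deeper one. It is deduced from the convexity of the set of possible spectra, which in turn comes from the theorem of Klyachko on sums of hermitian matrices \cite{Kl,Fu}. The same authors conjectured that $d_S$ can be replaced by the distance $d_P$ between the subspaces \cite[Conjecture 4.3.3]{MRS}.

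Direct arguments are known for the splitting \cite[Theorem 4]{CF}, and for the passage from local to global minima in particular cases. These include vector frames \cite{BF,MNSV}, certain choices of the parameters \cite[Theorem 5]{CF}, and minimizers for which each $W_i$ lies in a single eigenspace of $S$ \cite{HLM}. Needham and Shonkwiler \cite{NS} used geometric invariant theory to prove the conjecture for equal weights, provided that a tight fusion frame exists. For arbitrary fixed weights one can regard $S$ as a moment map and replace Klyachko's theorem by Kirwan's convexity theorem (see \cite{Kn}). The general theory of the norm square of a moment map \cite{Ki,Ne} also shows that its local minima are global (see \cite[Section 3]{BGH}). Thus, for fixed weights, our contribution is the proof rather than the statement.

Our argument does not use the convexity of the set of spectra, nor any description of this set, and it needs no gradient flows or invariant theory. Let $F$ be the sum of the first few eigenspaces of the frame operator of a local minimizer. The second derivative test shows that certain spaces of matrices are linearly independent. By duality, this says that a certain matrix multiplication map has a surjective differential, and hence a dense image. It follows that, for a dense set of sequences $(V_i)$, some subspace of the same dimension as $F$ meets each $V_i$ as much as $F$ meets $W_i$. Taking traces finishes the proof. Besides linear algebra and calculus, we only use the extension of a field embedding to a simple field extension.

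Each ingredient has its antecedents. Perturbing a frame along a linear dependence is the idea of Benedetto and Fickus; see also \cite[Section 2]{MNSV} and \cite[Section 4]{HLM}. The multiplication map is a matrix form of the tangent space criterion for intersections of Schubert varieties used by Belkale \cite{Be}; see also \cite[Section 5]{BVW}. Deriving eigenvalue inequalities from such intersections is classical \cite{Fu}. The link between the Hessian and transversality is present, in general form, in Kirwan's stratification \cite{Ki}. The point of this note is that a local minimizer supplies by itself the few inequalities which certify its optimality, so that none of these theories has to be developed or quoted.

Section 2 sets the notation and proves two classical lemmas. Section 3 contains the proof of the structure theorem. In Section 4 we let the weights vary, and obtain \cite[Theorem 4.3.6]{MRS} together with the corresponding case of the conjecture.

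\section{Preliminaries and notations}

We write $\IM=\{1,\dots,m\}$ and $[X,Y]=XY-YX$. The space $\mat$ of complex $n\times n$ matrices carries the inner product $\langle X,Y\rangle=\tr Y^*X$, with norm $\|\cdot\|_2$. The symbol $\|\cdot\|$ stands for the euclidean norm of a vector or the spectral norm of a matrix. If $T$ is hermitian, $\la(T)\in\R^n$ lists its eigenvalues, with multiplicities, in non-increasing order.

Let $E\subseteq\C^n$ be a subspace, with orthogonal projection $P_E$. The map $T\mapsto (I-P_E)TP_E$ is an orthogonal projection of $\mat$. Its kernel and its range are
\[
\cA(E)=\{T: T(E)\subseteq E\}
\quad\text{and}\quad
\cN(E)=\cA(E)^\perp=\{Z: ZP_E=Z,\ P_EZ=0\}.
\]

\subsection{Fusion frames and their potential}

We keep, for the most part, the notation of \cite{MRS}.

\begin{Not}
Throughout, $\bd=(d_i)_{i\in\IM}$ is a fixed sequence of integers such that $1\le d_i\le n$ and $\sum_i d_i\ge n$.
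\begin{enumerate}
\item Let $\cW_w=(w_i,W_i)_{i\in\IM}$ be a sequence of weights and subspaces of $\C^n$. Its \emph{frame operator} and its \emph{potential} are
\[
S_{\cW_w}=\sum_{i\in\IM}w_i^2P_{W_i}
\quad\text{and}\quad
\FFP(\cW_w)=\tr S_{\cW_w}^2=\|\la(S_{\cW_w})\|^2 .
\]
It is a \emph{fusion frame} if $S_{\cW_w}$ is invertible, and a \emph{tight} one if $S_{\cW_w}$ is a positive multiple of $I$.

\item The pair $(\bd,w)$ is \emph{normalized} if $w\in\R^m_{>0}$ and $\sum_i w_i^2d_i=1$. In this case $\Bw$ is the set of sequences with weights $w$ and $\dim W_i=d_i$ for all $i$. Their frame operators have trace one. The union of these sets over all such $w$ is denoted by $\Bone$.

\item Local minimizers can be defined with either of the (pseudo) distances
\[
d_P(\cW_w,\cV_v)=\max_{i\in\IM}\|P_{W_i}-P_{V_i}\|,
\qquad
d_S(\cW_w,\cV_v)=\|S_{\cW_w}-S_{\cV_v}\|.
\]
On $\Bw$ we have $d_S\le d_P$. Hence every $d_S$-local minimizer, and in particular every global one, is a $d_P$-local minimizer.
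\end{enumerate}
\end{Not}

\subsection{Two classical facts}

The first fact is a form of Ky Fan's maximum principle \cite{Fa}.

\begin{lem}\label{fan}
Let $\cV_v=(v_i,V_i)_{i\in\IM}$ with $v\in\R_{\ge0}^m$, and let $E\subseteq\C^n$ be a subspace of dimension $k$. Then
\[
\sum_{j=1}^k\la_j(S_{\cV_v})\ \ge\ \sum_{i\in\IM}v_i^2\dim(E\cap V_i).
\]
\end{lem}

\begin{proof}
In an orthonormal basis of eigenvectors of $S_{\cV_v}$, the diagonal entries of $P_E$ lie in $[0,1]$ and add up to $k$. So the left side is at least $\tr(P_ES_{\cV_v})=\sum_i v_i^2\tr(P_EP_{V_i})$. Finally, $\tr(P_EP_{V_i})\ge\tr(P_{E\cap V_i}P_{V_i})=\dim(E\cap V_i)$.
\end{proof}

The second fact is standard in algebraic geometry. We include the usual proof by generic points.

\begin{lem}\label{dense}
Let $f:\C^p\to\C^q$ be a polynomial map whose differential is surjective at some point. Then the image of $f$ is dense in $\C^q$ for the euclidean topology.
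\end{lem}

\begin{proof}
Let $K\subseteq\C$ be the countable field generated by the coefficients of $f$. Call $y\in\C^q$ \emph{generic} if no nonzero polynomial with coefficients in $K$ vanishes at $y$. The other points form a countable union of null sets, so the generic points are dense. By the inverse function theorem the image of $f$ has nonempty interior, and so it contains a generic point $y=f(x)$.

Let $y'$ be any generic point. There is a field embedding $\sigma:K(y)\to\C$ which fixes $K$ and sends each $y_j$ to $y_j'$. Extend it to $K(x)$ by adjoining the coordinates $x_j$ one at a time. If $x_j$ is algebraic over the field $L$ reached so far, with minimal polynomial $h$, send it to a root of $\sigma(h)$. Otherwise, send it to any number which is transcendental over the countable field $\sigma(L)$. Applying $\sigma$ coordinatewise, we get $f(\sigma(x))=\sigma(f(x))=y'$.
\end{proof}

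\section{Minimization for fixed weights}

In this section $(\bd,w)$ is a normalized pair and $\cW_w$ is a $d_P$-local minimizer of the potential in $\Bw$. We abbreviate
\[
P_i=P_{W_i},\qquad S=S_{\cW_w},\qquad \la=\la(S),\qquad \la_{n+1}=0 .
\]
We call $k\in\In$ a \emph{gap} if $\la_k>\la_{k+1}$. In this case $F_k$ denotes the sum of the eigenspaces of $S$ for the eigenvalues $\la_1,\dots,\la_k$, and $Q_k=P_{F_k}$. Thus $\dim F_k=k$ and
\begin{equation}\label{layers}
S=\sum_{k\text{ gap}}(\la_k-\la_{k+1})\,Q_k .
\end{equation}

\subsection{Structure of local minima: two derivatives}

\begin{lem}\label{var}
With the above notations:
\begin{enumerate}
\item $S$ commutes with every $P_i$.
\item Let $k$ be a gap, and let $Z_i\in\cN(F_k)\cap\cN(W_i)$ for $i\in\IM$. If $\sum_i Z_i=0$, then every $Z_i=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Given anti-hermitian matrices $X_1,\dots,X_m$, consider the curve $(w_i,e^{tX_i}W_i)_{i\in\IM}$ in $\Bw$. Its frame operator $S(t)=\sum_i w_i^2e^{tX_i}P_ie^{-tX_i}$ has, at $t=0$, the derivatives
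\[
S'=\sum_{i\in\IM}w_i^2\,[X_i,P_i]
\quad\text{and}\quad
S''=\sum_{i\in\IM}w_i^2\,[X_i,[X_i,P_i]].
\]
Since $\tr S(t)^2$ has a local minimum at $t=0$,
\begin{equation}\label{tests}
\tr(SS')=0\quad\text{and}\quad \|S'\|_2^2+\tr(SS'')\ge0 .
\end{equation}

1. Take $X_i=[S,P_i]$. Then $\tr(S[X_i,P_i])=\tr(X_i[P_i,S])=\|X_i\|_2^2$, so the first condition in \eqref{tests} forces every $X_i=0$.

2. Take $X_i=w_i^{-2}(Z_i-Z_i^*)$. From $Z_iP_i=Z_i$ and $P_iZ_i=0$ we get $w_i^2[X_i,P_i]=Z_i+Z_i^*$. Therefore
\[
S'=0\quad\text{and}\quad S''=2\sum_{i\in\IM}w_i^{-2}\,(Z_iZ_i^*-Z_i^*Z_i).
\]
The positive matrices $Z_iZ_i^*$ and $Z_i^*Z_i$ both have trace $\|Z_i\|_2^2$. The first has its range in $F_k^\perp$, where $S\le\la_{k+1}I$. The second has its range in $F_k$, where $S\ge\la_kI$. By \eqref{tests},
\[
0\le\tr(SS'')\le-2(\la_k-\la_{k+1})\sum_{i\in\IM}w_i^{-2}\|Z_i\|_2^2 ,
\]
and so every $Z_i=0$.
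\end{proof}

\subsection{Comparison with an arbitrary sequence}

Only the case $v=w$ of the next result is needed in this section; the general case will serve in Section 4. We write $\cW_v=(v_i,W_i)_{i\in\IM}$ for the subspaces of the minimizer, taken with the weights $v$.

\begin{pro}\label{comp}
Let $\cV_v=(v_i,V_i)_{i\in\IM}$, with $v\in\R_{\ge0}^m$ and $\dim V_i=d_i$ for all $i$, and let $\mu=\la(S_{\cV_v})$. Then
\begin{equation}\label{partial}
\sum_{j=1}^k\mu_j\ \ge\ \tr(Q_kS_{\cW_v})\quad\text{for every gap }k .
\end{equation}
Consequently,
\begin{equation}\label{inner}
\langle\la,\mu\rangle\ \ge\ \tr(S\,S_{\cW_v}).
\end{equation}
\end{pro}

\begin{proof}
Fix a gap $k$, put $F=F_k$, and consider the polynomial map between complex vector spaces
\[
\Phi:\mat\times\prod_{i\in\IM}\big(\cA(F)\times\cA(W_i)\big)\longrightarrow\mat^m,
\qquad
\Phi\big(A,(B_i,C_i)_{i}\big)=(AB_iC_i)_{i}\,.
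\]
At the point where all the matrices equal $I$, its differential is
\[
\big(A,(B_i,C_i)_i\big)\longmapsto(A+B_i+C_i)_i\,.
\]
A tuple $(Z_i)_i$ orthogonal to the range of this linear map satisfies $\sum_iZ_i=0$ and $Z_i\in\cN(F)\cap\cN(W_i)$. By Lemma \ref{var} it is zero. So the differential is surjective, and $\Phi$ has dense image by Lemma \ref{dense}.

Write $V_i=G_i(W_i)$ with $G_i$ invertible. The left side of \eqref{partial} depends continuously on the invertible matrices $G_i$, and the right side does not depend on them. Hence we may assume that $(G_i)_i=(AB_iC_i)_i$ lies in the image of $\Phi$. All the factors are then invertible, so that $B_i(F)=F$ and $C_i(W_i)=W_i$. Let $E=A(F)$. For every $i$, the invertible matrix $AB_i$ carries $F$ onto $E$ and $W_i$ onto $V_i$. Therefore $\dim E=k$ and
\[
\dim(E\cap V_i)=\dim(F\cap W_i)=\tr(Q_kP_i),
\]
where the last equality holds because $P_i$ commutes with $S$, and hence with $Q_k$. Now Lemma \ref{fan} gives \eqref{partial}.

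Finally, summation by parts, \eqref{partial} and \eqref{layers} yield
\[
\langle\la,\mu\rangle=\sum_{k\text{ gap}}(\la_k-\la_{k+1})\sum_{j=1}^k\mu_j
\ \ge\ \sum_{k\text{ gap}}(\la_k-\la_{k+1})\tr(Q_kS_{\cW_v})=\tr(S\,S_{\cW_v}).\qedhere
\]
\end{proof}

\subsection{All local minimizers are global and have the same eigenvalues}

The following statement contains Lemma 4.2.4 and Theorems 4.2.5 and 4.3.2 of \cite{MRS}, as well as their Conjecture 4.3.3 for fixed weights.

\begin{teo}\label{main}
Let $(\bd,w)$ be a normalized pair. Let $\cW_w$ be a local minimizer of the potential in $\Bw$, with respect to $d_P$ or to $d_S$. Then:
\begin{enumerate}
\item $\cW_w$ is a fusion frame.
\item The spectral projections of $S_{\cW_w}$ commute with every $P_{W_i}$. Hence each $W_i$ is the orthogonal sum of its intersections with the eigenspaces $E$ of $S_{\cW_w}$, and $(w_i,W_i\cap E)_{i\in\IM}$ is a tight fusion frame for $E$.
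\item For every $\cV_w\in\Bw$,
\begin{equation}\label{growth}
\FFP(\cV_w)\ \ge\ \FFP(\cW_w)+\|\la(S_{\cV_w})-\la(S_{\cW_w})\|^2 .
\end{equation}
\end{enumerate}
In particular, every local minimizer is global, and the frame operators of all the minimizers have the same eigenvalues, counted with multiplicity.
\end{teo}

\begin{proof}
In both cases $\cW_w$ is a $d_P$-local minimizer, so the previous results apply.

1. The rank $r$ of $S$ is a gap, and $\tr(Q_rS)=1$. Since $\sum_id_i\ge n$, there is some $\cV_w\in\Bw$ whose subspaces span $\C^n$. Its frame operator has $n$ positive eigenvalues, with sum $1$. By \eqref{partial}, the largest $r$ of them already have sum at least $1$. Hence $r=n$.

2. The commutation follows from Lemma \ref{var}. If $E$ is the eigenspace of the eigenvalue $\alpha$, then $\sum_iw_i^2P_{W_i\cap E}=SP_E=\alpha P_E$, and $\alpha>0$ by item 1.

3. Let $\mu=\la(S_{\cV_w})$. For $v=w$, Eq.~\eqref{inner} says that $\langle\la,\mu\rangle\ge\|\la\|^2$. Therefore
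\begin{equation}\label{square}
\|\mu\|^2-\|\la\|^2-\|\mu-\la\|^2=2\big(\langle\la,\mu\rangle-\|\la\|^2\big)\ge0 ,
\end{equation}
which is \eqref{growth}. So $\cW_w$ is a global minimizer. If $\cV_w$ is another one, the two potentials agree and \eqref{growth} gives $\mu=\la$.
\end{proof}

\begin{rem}
The proof gives two further facts.
\begin{enumerate}
\item The vector $\la$ is majorized by $\mu=\la(S_{\cV_w})$ for every $\cV_w\in\Bw$. Indeed, the function $k\mapsto\sum_{j\le k}(\mu_j-\la_j)$ vanishes at $0$ and at $n$, and it is nonnegative at the gaps by \eqref{partial}. Between two consecutive such points it is concave, because $\la_j$ is constant there. So it is nonnegative everywhere.
\item Theorem \ref{main} also holds for subspaces of $\R^n$. For a real local minimizer, the proof of Lemma \ref{var} gives item 1, and item 2 for real $Z_i$. Item 2 for complex $Z_i$ follows by taking real and imaginary parts, since $P_i$ and $Q_k$ are real. Minimality was used only through that lemma, so the rest of the argument applies to the complexified subspaces.
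\end{enumerate}
\end{rem}

\section{Minimization for fixed dimensions}

\subsection{Varying the weights}

We now minimize over $\Bone$, endowed with the distance $d_P(\cW_w,\cV_v)+\|w-v\|$. Both $d_P$ and $d_S$ are continuous for it, so a local minimizer for either of them is also a local minimizer for this distance. Vanishing weights are allowed in the proof of \cite[Proposition 4.3.5]{MRS}. To cover that reading too, we let $\Bbar$ be the set defined like $\Bone$ but with $w\in\R_{\ge0}^m$.

\begin{teo}\label{free}
Let $\cW_w$ be a local minimizer of the potential in $\Bone$, or a $d_S$-local minimizer in $\Bbar$. Then items 1 and 2 of Theorem \ref{main} hold, and
\begin{equation}\label{growth2}
\FFP(\cV_v)\ \ge\ \FFP(\cW_w)+\|\la(S_{\cV_v})-\la(S_{\cW_w})\|^2
\quad\text{for every }\cV_v\in\Bbar .
\end{equation}
In particular, all these minimizers are global, and their frame operators have the same eigenvalues, counted with multiplicity.
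\end{teo}

\begin{proof}
Put $S=S_{\cW_w}$, $\la=\la(S)$ and $\mu=\la(S_{\cV_v})$. Suppose that, for small $t\ge0$, the matrices $(1-t)S+tT$ are frame operators of admissible sequences which tend to $\cW_w$ as $t\to0$. Differentiating the potential at $t=0$, we obtain
\begin{equation}\label{segment}
\tr(ST)\ge\tr S^2 .
\end{equation}

Assume first that all the weights $w_i$ are positive. Then $\cW_w$ is a $d_P$-local minimizer in $\Bw$, so Section 3 applies and gives items 1 and 2. Keeping the subspaces $W_i$ and using the weights $((1-t)w_i^2+tv_i^2)^{1/2}$, we get \eqref{segment} for $T=S_{\cW_v}$. Together with \eqref{inner} this gives $\langle\la,\mu\rangle\ge\|\la\|^2$, and \eqref{growth2} follows as in \eqref{square}.

Assume now that some $w_j=0$, so that $\cW_w$ is a $d_S$-local minimizer in $\Bbar$. Let $U$ be spanned by orthonormal eigenvectors for the $d_j$ smallest eigenvalues of $S$, and let $T=P_U/d_j$. Then $\tr(ST)\le 1/n$. Replace $(w_j,W_j)$ by $((t/d_j)^{1/2},U)$, and multiply the other weights by $(1-t)^{1/2}$. The resulting frame operator is $(1-t)S+tT$, so \eqref{segment} gives
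\[
\big\|S-\tfrac1nI\big\|_2^2=\tr S^2-\tfrac1n\le0 .
\]
Thus $S=\frac1nI$, and items 1 and 2 are clear. Moreover $\langle\la,\mu\rangle=\frac1n=\|\la\|^2$, so \eqref{growth2} holds with equality.
\end{proof}

\end{document}
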